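\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Uniqueness for a Variational Wave Equation\\ via Energy-Momentum Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bressan, Chen and Zhang that conservative solutions of $u_{tt}-c(u)(c(u)u_x)_x=0$ are uniquely determined by their initial data in $H^1(\R)\times L^2(\R)$. The proof does not use characteristics. The conservation laws for energy and momentum define an explicit change of independent variables, after which $t,x,u$ are Lipschitz continuous. They solve a system of three equations whose only quadratic term is a Jacobian determinant, and uniqueness for this system follows from an $L^2$ estimate.
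\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq}
u_{tt}-c(u)\bigl(c(u)u_x\bigr)_x=0,
\end{equation}
\begin{equation}\label{data}
u(0,\cdot)=u_0\in H^1(\R),\qquad u_t(0,\cdot)=u_1\in L^2(\R),
\end{equation}
for a smooth wave speed $c$ such that
\begin{equation}\label{cprop}
0<c_0\le c(u)\le M,\qquad |c'(u)|\le M\qquad\text{for all }u\in\R.
\end{equation}
The gradient of a smooth solution can blow up in finite time \cite{GHZ}. Bressan and Zheng \cite{BZ} constructed global weak solutions which conserve the energy, regarded as a measure. Holden and Raynaud \cite{HR} extended the construction to a semigroup.

To describe these solutions, write $c=c(u(t,x))$ and set
\[
R\doteq u_t+cu_x,\qquad S\doteq u_t-cu_x,\qquad F\doteq\frac{c'}{2c}\,(R^2S-RS^2).
\]
A family of measures $m(t)$ on $\R$ is called continuous if $t\mapsto\int\chi\,dm(t)$ is continuous for every $\chi\in C_c(\R)$.

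{\bf Definition 1.} {\it Let $u:\R^2\to\R$ be a continuous function whose distributional derivatives $u_t,u_x$ are continuous functions of $t$ with values in $L^1_{loc}(\R)$, and which satisfies (\ref{data}). We call $u$ a {\em conservative solution} if there are continuous families $\mu(t),\nu(t)$ of positive Radon measures such that the following holds.
\begin{itemize}
\item[(i)] $\mu(t)(\R)+\nu(t)(\R)=E_0\doteq\int(R^2+S^2)(0,x)\,dx$ for every $t$.
\item[(ii)] For every $t$, the absolutely continuous parts of $\mu(t)$ and $\nu(t)$ are $R^2\,dx$ and $S^2\,dx$.
\item[(iii)] For a.e.~$t$, their singular parts are carried by the set $\{x\,;\ c'(u(t,x))=0\}$.
\item[(iv)] In the sense of distributions,
\begin{equation}\label{bal}
\mu_t-(c\mu)_x=F,\qquad \nu_t+(c\nu)_x=-F.
\end{equation}
\item[(v)] $\iint\bigl[\phi_tu_t-(c\phi)_x\,cu_x\bigr]\,dx\,dt=0$ for every $\phi\in C^1_c(\R^2)$.
\end{itemize}}

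As usual, (iv) includes the local integrability of $F$, which is needed for (\ref{bal}) to make sense. Every conservative solution in the sense of \cite[Theorems 1 and 2]{BCZ} satisfies Definition 1, with $\mu(t)=\mu^t_-$ and $\nu(t)=\mu^t_+$. Our purpose is to give a simpler proof of the following result of Bressan, Chen and Zhang \cite[Theorem 3]{BCZ}.

{\bf Theorem 1.} {\it Let $c$ be smooth and satisfy (\ref{cprop}). Two conservative solutions of (\ref{eq})-(\ref{data}) with the same data $u_0\in H^1(\R)$, $u_1\in L^2(\R)$ coincide, and so do their measures $\mu,\nu$.}

Since $u$ is only H\"older continuous, the equations $\dot x=\pm c(u)$ may have many solutions through a point. The proof in \cite{BCZ} selects one of them by a fixed point argument and a weighted distance. It then uses the selected curves as coordinate lines, and recovers from the weak formulation a semilinear system for nine unknowns. This requires a separate analysis of the set where the coordinates degenerate. The later treatments known to us \cite{B,CCD,CCDS} also rest on the selection of characteristics.

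We use instead coordinates given by an explicit formula. Consider the energy and momentum measures
\[
e\doteq\mu+\nu,\qquad p\doteq\frac{\mu-\nu}{c}.
\]
For a smooth solution one has $e_t=(c^2p)_x$ and $p_t=e_x$. Given a constant $\lambda>0$, define
\begin{equation}\label{coord}
\tau=\lambda t+\int_{-\infty}^x dp(t),\qquad \sigma=\lambda x+\int_{-\infty}^x de(t).
\end{equation}
Then
\begin{gather*}
dx+c\,dt=\frac{d\sigma+c\,d\tau}{\lambda+2R^2},\qquad dx-c\,dt=\frac{d\sigma-c\,d\tau}{\lambda+2S^2},\\
2c\,du=R\,(dx+c\,dt)-S\,(dx-c\,dt).
\end{gather*}
Thus $t,x,u$ are Lipschitz functions of $(\tau,\sigma)$, however large $R$ and $S$ may be, and the wave speeds are still $\pm c$. Two observations turn this computation into a proof.
\begin{itemize}
\item If $\lambda$ is large, then for any conservative solution the mollification of (\ref{coord}) in $x$ is a diffeomorphism of the plane, and the Lipschitz bounds hold uniformly. Hence only classical changes of variables are needed.
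\item After the substitution $v=\int_0^u c^{-1/2}$, the source in the wave equation is a multiple of $e$. In the new coordinates $e$ becomes a Jacobian determinant. Its divergence structure allows us both to remove the mollification and to compare two solutions in $L^2$.
\end{itemize}

Several ingredients come from earlier work. The two integrals in (\ref{coord}) are, up to a factor, the energy potentials of Holden and Raynaud \cite{HR}, who use them as unknowns in characteristic coordinates. That paper also writes the energy term in the wave equation as a Jacobian, and proves both conservation laws for the solutions constructed there. The idea of adding a cumulative energy to $x$ is used in \cite{BCZ,HR}, and our Lemma 2 is a local, mollified form of the interaction estimate in \cite{BCZ}. Changes of variables built from conservation laws are classical, under the name of reciprocal transformations; see \cite{KR}, and \cite{W} for weak solutions of gas dynamics. Lemma 3 is a commutator argument in the spirit of \cite{DL}. The integration in time in Lemma 6 is a standard device for linear wave equations \cite{L}.

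No result of these papers is used below. Apart from basic real analysis, we only need Hadamard's theorem \cite{G}: {\it a proper $C^1$ map $\R^2\to\R^2$ whose Jacobian determinant never vanishes is a $C^1$ diffeomorphism onto $\R^2$.}

Section 2 derives the equation for $v$ and the conservation of momentum. Section 3 constructs the new coordinates, and Section 4 transforms the equations. Uniqueness is proved in Section 5.

\section{Wave interactions and conservation of momentum}

In Sections 2--4 we fix a conservative solution $u$. The letter $C$ and the symbol $O(\cdot)$ refer to constants depending only on $c_0,M,E_0$. Any further dependence is shown by a subscript. By (i)--(iii),
\begin{equation}\label{ux}
\int(u_t^2+c^2u_x^2)\,dx\le\frac{E_0}{2}\qquad\text{for every }t,
\end{equation}
\begin{equation}\label{ac}
c'(u)\,\mu=c'(u)R^2\,dx,\qquad c'(u)\,\nu=c'(u)S^2\,dx\qquad\text{for a.e. }t.
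\end{equation}
The function $G(u)\doteq\int_0^uc(s)^{-1/2}\,ds$ is a diffeomorphism of $\R$. We set $v\doteq G(u)$, and define smooth functions $a,b$ by
\[
a(G(u))\doteq c^2(u),\qquad b(G(u))\doteq\frac{c'(u)}{4c^{3/2}(u)}.
\]

{\bf Lemma 1.} {\it In the sense of distributions,
\begin{equation}\label{veq}
v_{tt}-(c^2v_x)_x+b(v)\,e=0.
\end{equation}}

{\bf Proof.} Condition (v) reads $\iint[u_t\phi_t-c^2u_x\phi_x-cc'u_x^2\phi]\,dx\,dt=0$. By (\ref{ux}) and mollification, it holds for all $\phi\in H^1\cap C_c$. We can thus replace $\phi\in C^1_c$ by $c^{-1/2}\phi$, which gives
\[
\iint\Bigl[v_t\phi_t-c^2v_x\phi_x-\frac{c'}{2c^{3/2}}\,(u_t^2+c^2u_x^2)\,\phi\Bigr]\,dx\,dt=0.
\]
Since $2(u_t^2+c^2u_x^2)=R^2+S^2$, the claim follows from (\ref{ac}). \eop

Fix a smooth even function $\rho:\R\to[0,1]$ with support in $[-1,1]$ and integral $1$. For $0<\ve\le1$ let $\rho_\ve(x)=\ve^{-1}\rho(x/\ve)$. The mollification of a function or measure $m$ {\it in the variable $x$ only} is written
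\[
\av m(t,x)\doteq\int\rho_\ve(x-y)\,dm(t)(y),
\]
the dependence on $\ve$ being understood. Note that $\av u$ and $\av v$ are $C^1$ functions of $(t,x)$, converging locally uniformly to $u$ and $v$. By (i), (ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{jensen}
\av{|R|}^2\le\av\mu,\qquad\av{|S|}^2\le\av\nu,\qquad\av e\le E_0/\ve.
\end{equation}
Define
\[
\delta_\ve(t)\doteq\sup_x\,\|u_x(t,\cdot)\|_{L^2([x-\ve,\,x+\ve])}.
\]
By (\ref{ux}) we have $\delta_\ve\le C$, and $\delta_\ve(t)\to0$ for every $t$ as $\ve\to0$. If $|y-x|\le\ve$, then $|u(t,y)-u(t,x)|\le\delta_\ve(t)\sqrt\ve$. Therefore
\begin{equation}\label{comm}
\bigl|\av{c^jm}-c^j\av m\bigr|\le C\delta_\ve\sqrt\ve\,\av{|m|},\qquad j=-1,1,2.
\end{equation}
Let $g$ be either $u$ or $v$, so that $|g_t+cg_x|\le C|R|$ and $|g_t-cg_x|\le C|S|$. From (\ref{jensen})-(\ref{comm}) we obtain first
\begin{equation}\label{g1}
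\av{|g_t|}+\av{|g_x|}\le C\ve^{-1/2},\qquad\bigl|\av{c^jg_x}-c^j\av{g_x}\bigr|\le C\delta_\ve,
\end{equation}
and then
\begin{equation}\label{g2}
\bigl|\av{g_t}+c\av{g_x}\bigr|^2\le C(1+\av\mu),\qquad\bigl|\av{g_t}-c\av{g_x}\bigr|^2\le C(1+\av\nu).
\end{equation}

Adding the two equations in (\ref{bal}) gives $e_t=(c^2p)_x$. Since the measures are continuous in time, for all $t_1<t_2$ and $\chi\in C_c^\infty(\R)$ we have
\[
\int\chi\,de(t_2)-\int\chi\,de(t_1)=-\int_{t_1}^{t_2}\!\!\int\chi'c^2\,dp\,dt.
\]
The total masses are bounded, so a cutoff at infinity extends this identity to $\chi(y)=\int_{-\infty}^{x-y}\rho_\ve$. Hence the function $J^\ve(t,x)\doteq\int_{-\infty}^x\av e(t,y)\,dy$ satisfies
\begin{equation}\label{J}
J^\ve\in C^1(\R^2),\qquad 0\le J^\ve\le E_0,\qquad J^\ve_t=\av{c^2p},\qquad J^\ve_x=\av e.
\end{equation}

{\bf Lemma 2.} {\it For every compact set $\K\subset\R^2$ there is a constant $C_\K$, independent of $\ve$, such that
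\[
\iint_\K\av\nu\,d\mu\,dt+\iint_\K\av\mu\,d\nu\,dt\le C_\K.
\]}

{\bf Proof.} By Fubini's theorem, the second integral is bounded by the first one taken over a larger compact set. To estimate the first, choose $0\le\phi\in C^1_c(\R^2)$ with $\phi=1$ on $\K$. By (\ref{J}),
\[
J^\ve_t-cJ^\ve_x=\av{c\mu}-\av{c\nu}-c\av\mu-c\av\nu\le\av{c\mu}-c\av\mu-2c_0\av\nu.
\]
Testing the equation for $\mu$ with $\phi J^\ve$, we find
\begin{align*}
2c_0\iint\phi\av\nu\,d\mu\,dt\ \le\ &\iint J^\ve(\phi_t-c\phi_x)\,d\mu\,dt+\iint J^\ve\phi F\,dx\,dt\\
&+\iint\phi\,\bigl(\av{c\mu}-c\av\mu\bigr)\,d\mu\,dt.
\end{align*}
The first two terms on the right are bounded because $0\le J^\ve\le E_0$. In the third, fix $t$ and write $c(x)$ for $c(u(t,x))$. By symmetry, the inner integral equals
\[
\frac12\iint\rho_\ve(x-y)\,\bigl(\phi(x)-\phi(y)\bigr)\bigl(c(y)-c(x)\bigr)\,d\mu(x)\,d\mu(y).
\]
Since $|x-y|\rho_\ve(x-y)\le1$, this is at most $M\|\phi_x\|_{L^\infty}E_0^2$. It vanishes for $t$ outside a bounded interval. \eop

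{\bf Lemma 3.} {\it In the sense of distributions, $p_t=e_x$.}

{\bf Proof.} Let $k(u)\doteq1/c(u)$ and $S_\ve\doteq\av{u_t}-c\av{u_x}$. Given $\phi\in C^1_c(\R^2)$, we test the equation for $\mu$ with $\phi\,k(\av u)$:
\[
\iint k(\av u)(\phi_t-c\phi_x)\,d\mu\,dt+\iint\phi\,k(\av u)F\,dx\,dt+\iint\phi\,k'(\av u)\,S_\ve\,d\mu\,dt=0.
\]
By (\ref{g2}) and Lemma 2, the functions $S_\ve$ are bounded in $L^2(d\mu\,dt)$ on the support of $\phi$. In the last integral we may therefore replace $k'(\av u)$ by its uniform limit $k'(u)=-c'/c^2$, with an error that tends to zero. By (\ref{ac}) we may then replace $d\mu$ by $R^2dx$. With respect to $R^2\,dx\,dt$, the functions $\phi S_\ve$ are bounded in $L^2$ and converge a.e.~to $\phi S$. By Vitali's theorem they converge in $L^1$. Letting $\ve\to0$, we obtain
\[
\iint\Bigl(\frac{\phi_t}c-\phi_x\Bigr)d\mu\,dt=\iint\phi\Bigl(\frac{c'}{c^2}R^2S-\frac Fc\Bigr)dx\,dt.
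\]
The same argument for $\nu$, with $\av{u_t}+c\av{u_x}$ in place of $S_\ve$, gives
\[
\iint\Bigl(\frac{\phi_t}c+\phi_x\Bigr)d\nu\,dt=\iint\phi\Bigl(\frac{c'}{c^2}RS^2+\frac Fc\Bigr)dx\,dt.
\]
By the definition of $F$ the two right hand sides are equal. Subtracting proves the lemma. \eop

Exactly as for (\ref{J}), it follows that $K^\ve(t,x)\doteq\int_{-\infty}^x\av p(t,y)\,dy$ satisfies
\begin{equation}\label{Kp}
K^\ve\in C^1(\R^2),\qquad|K^\ve|\le E_0/c_0,\qquad K^\ve_t=\av e,\qquad K^\ve_x=\av p.
\end{equation}

\section{Lipschitz continuity in energy-momentum coordinates}

We now define the mollified version of (\ref{coord}):
\begin{equation}\label{Phi}
(\tau,\sigma)=\Phi^\ve(t,x)\doteq\bigl(\lambda t+K^\ve(t,x),\ \lambda x+J^\ve(t,x)\bigr),\qquad\lambda\doteq1+\frac{M^2E_0^2}{2c_0^4}.
\end{equation}
By (\ref{J}) and (\ref{Kp}),
\[
D\Phi^\ve=\begin{pmatrix}N&P\\Q&N\end{pmatrix},\qquad N\doteq\lambda+\av e,\quad P\doteq\av p,\quad Q\doteq\av{c^2p}.
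\]
We write $\Delta\doteq N^2-PQ$ for the determinant, and note that $|P|+|Q|\le CN$.

{\bf Lemma 4.} {\it The map $\Phi^\ve$ is a $C^1$ diffeomorphism of $\R^2$. Its inverse $\Psi^\ve=(T^\ve,X^\ve)$ and the function $V^\ve\doteq\av v\circ\Psi^\ve$ are Lipschitz continuous, uniformly in $\ve$.}

{\bf Proof.} {\bf 1.} Fix $(t,x)$. For $y,z\in[x-\ve,x+\ve]$, the bound (\ref{ux}) gives $|c(y)-c(z)|^2\le M^2E_0\,\ve/c_0^2$. Symmetrizing in $y,z$ and using $\ve\av\mu\le E_0$, we get
\begin{align*}
\av{\mu/c}\av{c\mu}-\av\mu^2&=\iint\frac{(c(y)-c(z))^2}{2c(y)c(z)}\,\rho_\ve(x-y)\rho_\ve(x-z)\,d\mu(y)\,d\mu(z)\\
&\le\frac{M^2E_0}{2c_0^4}\,\ve\av\mu^2\ \le\ \lambda\av\mu.
\end{align*}
The same holds for $\nu$. The mixed terms in $PQ=\av{\mu/c-\nu/c}\av{c\mu-c\nu}$ are nonpositive, so $PQ\le\av\mu^2+\av\nu^2+\lambda\av e$. Consequently
\begin{equation}\label{det}
\Delta\ \ge\ (\lambda+\av\mu)(\lambda+\av\nu)\ \ge\ N\ \ge\ 1.
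\end{equation}
Moreover $\Phi^\ve$ is proper, because
\begin{equation}\label{proper}
|\Phi^\ve(t,x)-(\lambda t,\lambda x)|\le C.
\end{equation}
By Hadamard's theorem it is a diffeomorphism. From now on, functions of $(t,x)$ and of $(\tau,\sigma)$ in the same formula are evaluated at points related by (\ref{Phi}). We have
\begin{equation}\label{inv}
\begin{pmatrix}T^\ve_\tau&T^\ve_\sigma\\X^\ve_\tau&X^\ve_\sigma\end{pmatrix}=\frac1\Delta\begin{pmatrix}N&-P\\-Q&N\end{pmatrix},
\end{equation}
and this matrix is uniformly bounded by (\ref{det}).

{\bf 2.} By the chain rule,
\begin{equation}\label{DV}
\Delta\,V^\ve_\tau=N\av{v_t}-Q\av{v_x},\qquad\Delta\,V^\ve_\sigma=N\av{v_x}-P\av{v_t}.
\end{equation}
By (\ref{comm}), both $Q/c$ and $cP$ equal $\av\mu-\av\nu+O(\sqrt\ve\,\av e)$. Set $r\doteq\av{v_t}+c\av{v_x}$ and $s\doteq\av{v_t}-c\av{v_x}$. Using the first bound in (\ref{g1}) for the error terms, we obtain
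\begin{align*}
\Delta\,V^\ve_\tau&=\bigl(\tfrac\lambda2+\av\nu\bigr)\,r+\bigl(\tfrac\lambda2+\av\mu\bigr)\,s+O(\av e),\\
c\,\Delta\,V^\ve_\sigma&=\bigl(\tfrac\lambda2+\av\nu\bigr)\,r-\bigl(\tfrac\lambda2+\av\mu\bigr)\,s+O(\av e).
\end{align*}
By (\ref{g2}), $|r|\le C(1+\av\mu)$ and $|s|\le C(1+\av\nu)$. In view of (\ref{det}), both right hand sides are $O(\Delta)$. \eop

By Lemma 4, (\ref{proper}) and Ascoli's theorem, every sequence $\ve\to0$ has a subsequence along which
\begin{equation}\label{lim}
(T^\ve,X^\ve,V^\ve)\ \to\ (T,X,V)
\end{equation}
locally uniformly, with gradients converging weakly$^*$ in $L^\infty$. The limit is Lipschitz continuous.

\section{A system in the new coordinates}

For functions of $(\tau,\sigma)$, let $[f,g]\doteq f_\tau g_\sigma-f_\sigma g_\tau$. If $B,f,g$ are locally Lipschitz, then
\begin{equation}\label{jac}
B\,[f,g]=(Bfg_\sigma)_\tau-(Bfg_\tau)_\sigma-f\,[B,g]
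\end{equation}
in the sense of distributions. This is the product rule when $g$ is smooth, and follows in general by mollifying $g$.

{\bf Lemma 5.} {\it Let $(T,X,V)$ be a limit as in (\ref{lim}), and set $H\doteq\sigma-\lambda X$. Then, in the sense of distributions on $\R^2$,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&T_\tau=X_\sigma,\qquad X_\tau=a(V)\,T_\sigma,\\
&V_{\tau\tau}-\bigl(a(V)V_\sigma\bigr)_\sigma+b(V)\,[T,H]=0.
\end{aligned}\right.
\end{equation}
Moreover, $(T,X,V)$ determines $u$, $\mu$ and $\nu$.}

{\bf Proof.} {\bf 1.} We first collect the error terms. Let
\[
\alpha\doteq Q-c^2P,\qquad\beta\doteq\av{c^2v_x}-c^2\av{v_x},\qquad\gamma\doteq\av{b(v)e}-b(v)\av e.
\]
By (\ref{comm}) and (\ref{g1}),
\begin{equation}\label{err}
|\alpha|\,\bigl(1+|\av{v_t}|+|\av{v_x}|\bigr)+|\beta|\,\bigl(N+|P|\bigr)\ \le\ C\delta_\ve(t)\,N.
\end{equation}
Since $\int\av e\,dx\le E_0$, dominated convergence in $t$ shows that the right hand side tends to zero in $L^1_{loc}(dx\,dt)$. So does $\gamma$, because $b(v)$ is uniformly continuous on compact sets. By (\ref{proper}), the images under $\Psi^\ve$ of a bounded set remain in a fixed bounded set. We shall use this together with the change of variables $d\sigma\,d\tau=\Delta\,dx\,dt$. Finally, setting $\Psi\doteq(T,X)$, we have $v\circ\Psi^\ve\to v\circ\Psi=V$ locally uniformly.

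{\bf 2.} By (\ref{inv}),
\[
T^\ve_\tau=X^\ve_\sigma,\qquad X^\ve_\tau-a(v)\,T^\ve_\sigma=-\alpha/\Delta.
\]
By step 1, $\alpha/\Delta\to0$ in $L^1_{loc}(d\sigma\,d\tau)$. This yields the first two equations in (\ref{sys}).

{\bf 3.} Given $\psi\in C_c^\infty(\R^2)$, let $\phi\doteq\psi\circ\Phi^\ve\in C^1_c(\R^2)$. Mollifying (\ref{veq}) and testing with $\phi$ gives
\[
\iint\Bigl(\av{v_t}\phi_t-\av{c^2v_x}\phi_x-\av{b(v)e}\phi\Bigr)\,dx\,dt=0.
\]
Here $\phi_t=N\psi_\tau+Q\psi_\sigma$ and $\phi_x=P\psi_\tau+N\psi_\sigma$. With $H^\ve\doteq\sigma-\lambda X^\ve$, formula (\ref{inv}) gives $\Delta\,[T^\ve,H^\ve]=N-\lambda=\av e$. By (\ref{DV}), the integrand therefore equals
\begin{align*}
&\Delta\Bigl(V^\ve_\tau\psi_\tau-a(v)V^\ve_\sigma\psi_\sigma-b(v)[T^\ve,H^\ve]\,\psi\Bigr)\\
&\qquad+\bigl(\alpha\av{v_x}-\beta P\bigr)\psi_\tau+\bigl(\alpha\av{v_t}-\beta N\bigr)\psi_\sigma-\gamma\psi.
\end{align*}
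The integral of the second line tends to zero by step 1. Hence
\[
\iint\Bigl(V^\ve_\tau\psi_\tau-a(v\circ\Psi^\ve)V^\ve_\sigma\psi_\sigma-b(v\circ\Psi^\ve)[T^\ve,H^\ve]\,\psi\Bigr)\,d\sigma\,d\tau\ \to\ 0.
\]
The functions $[T^\ve,H^\ve]$ are uniformly bounded. By (\ref{jac}) with $B=1$ they converge to $[T,H]$ as distributions, and hence weakly$^*$ in $L^\infty$. This yields the third equation.

{\bf 4.} Given $(t,x)$, the points $\Phi^\ve(t,x)$ are bounded, and $\Psi$ maps any of their cluster points (along the chosen subsequence) to $(t,x)$. Thus $\Psi$ is onto, and the identity $G(u)\circ\Psi=V$ determines $u$. Next, (\ref{inv}) gives $N\,dx\,dt=T^\ve_\tau\,d\sigma\,d\tau$ and $P\,dx\,dt=-T^\ve_\sigma\,d\sigma\,d\tau$. In the limit, for every $\phi\in C_c(\R^2)$,
\[
\iint\phi\,(\lambda\,dx+de)\,dt=\iint\phi(\Psi)\,T_\tau\,d\sigma\,d\tau,\qquad\iint\phi\,dp\,dt=-\iint\phi(\Psi)\,T_\sigma\,d\sigma\,d\tau.
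\]
By continuity in time, this determines $e$ and $p$ for every $t$, and with them $\mu=(e+cp)/2$ and $\nu=(e-cp)/2$. \eop

\section{Uniqueness of conservative solutions}

{\bf Lemma 6.} {\it Let $(T,X,V)$ and $(\widetilde T,\widetilde X,\widetilde V)$ be Lipschitz solutions of (\ref{sys}) on $\R^2$, with the same $\lambda$. If they agree on a half plane $\{\tau\le\tau_0\}$, then they agree everywhere.}

{\bf Proof.} {\bf 1.} Set
\[
\theta\doteq T-\widetilde T,\qquad\xi\doteq X-\widetilde X,\qquad w\doteq V-\widetilde V,\qquad A\doteq a(V),\qquad B\doteq b(V).
\]
These functions are locally Lipschitz, and $c_0^2\le A\le M^2$. The difference of the two source terms is
\[
b(V)[T,H]-b(\widetilde V)[\widetilde T,\widetilde H]=B\,[\theta,H]+\lambda B\,[\xi,\widetilde T]+\bigl(b(V)-b(\widetilde V)\bigr)[\widetilde T,\widetilde H].
\]
We apply (\ref{jac}) to the first two terms on the right, which removes the derivatives from $\theta$ and $\xi$. Subtracting the two systems then gives
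\begin{equation}\label{diff}
\theta_\tau=\xi_\sigma,\qquad\xi_\tau=A\theta_\sigma+f_1,\qquad w_{\tau\tau}-(Aw_\sigma)_\sigma=(f_2)_\tau+(f_3)_\sigma+f_4.
\end{equation}
Here $f_1=(A-a(\widetilde V))\widetilde T_\sigma$, and the term $(A-a(\widetilde V))\widetilde V_\sigma$ is included in $f_3$. On every bounded set $\K$,
\begin{equation}\label{fi}
|f_i|\le C_\K\,\bigl(|\theta|+|\xi|+|w|\bigr),\qquad i=1,\dots,4,
\end{equation}
where $C_\K$ may depend on the two solutions.

{\bf 2.} To reduce the last equation to first order, define the locally bounded functions
\[
\eta\doteq\int_{\tau_0}^\tau(Aw_\sigma+f_3)\,d\tau',\qquad\zeta\doteq\int_{\tau_0}^\tau f_4\,d\tau'.
\]
The distribution $w_\tau-\eta_\sigma-f_2-\zeta$ vanishes for $\tau<\tau_0$, and its $\tau$-derivative is zero by (\ref{diff}). Hence it vanishes identically, and
\begin{equation}\label{first}
w_\tau=\eta_\sigma+f_2+\zeta,\qquad\eta_\tau=Aw_\sigma+f_3,\qquad\zeta_\tau=f_4.
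\end{equation}
In particular, both derivatives of $\eta$ are locally bounded, so $\eta$ has a locally Lipschitz representative. The function $\zeta$ is locally Lipschitz in $\tau$ for a.e.~$\sigma$.

{\bf 3.} Let
\[
\E\doteq A\theta^2+\xi^2+Aw^2+\eta^2+\zeta^2,\qquad\F\doteq2A\,(\theta\xi+w\eta),
\]
so that $|\F|\le M\E$. By (\ref{diff}) and (\ref{first}), almost everywhere
\[
\E_\tau-\F_\sigma=A_\tau(\theta^2+w^2)-2A_\sigma(\theta\xi+w\eta)+2\xi f_1+2Aw(f_2+\zeta)+2\eta f_3+2\zeta f_4.
\]
By (\ref{fi}), this is at most $C_\K\E$ on each bounded set $\K$. For $L>0$ consider the weight $\omega\doteq\max\{0,\,L-M(\tau-\tau_0)-|\sigma|\}$. It has bounded support in $\{\tau\ge\tau_0\}$, and $\omega_\tau\E-\omega_\sigma\F\le0$. Hence $(\omega\E)_\tau-(\omega\F)_\sigma\le C_L\,\omega\E$ on this half plane. Since $\E=0$ at $\tau=\tau_0$, integration gives
\[
\int(\omega\E)(\tau,\sigma)\,d\sigma\ \le\ C_L\int_{\tau_0}^\tau\!\!\int(\omega\E)(\tau',\sigma)\,d\sigma\,d\tau'.
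\]
By Gronwall's lemma, $\omega\E=0$ a.e. As $L$ is arbitrary, $\theta=\xi=w=0$. \eop

{\bf Proof of Theorem 1.} Let $(u,\mu,\nu)$ and $(\tilde u,\tilde\mu,\tilde\nu)$ be conservative solutions with the same data. Reversing time and exchanging $\mu$ with $\nu$ preserves Definition 1, with $-u_1$ in place of $u_1$. It thus suffices to prove that the solutions agree for $t\ge0$.

{\bf 1.} We may assume that they agree for $t\le0$. Indeed, by (i) and (ii) the measures have no singular part at $t=0$, so $\mu(0)=\tilde\mu(0)$ and $\nu(0)=\tilde\nu(0)$. Redefine the second solution to be equal to the first for $t<0$. The continuity requirements and (i)--(iii) are preserved, and (iv)-(v) hold for test functions supported away from $t=0$. For a general test function $\phi$, use $\chi(nt)\phi$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ outside $[-1,1]$. Since $\tilde u_t,\tilde\mu,\tilde\nu$ are continuous at $t=0$ and $\int\chi'=0$, the terms containing $\chi'$ vanish as $n\to\infty$. So the modified triple is again a conservative solution.

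{\bf 2.} The two solutions have the same $E_0$, and hence the same $\lambda$. Because the mollification acts only in $x$, we have $\Phi^\ve=\widetilde\Phi^\ve$ and $\av v=\av{\tilde v}$ for $t\le0$. Let $\tau_0\doteq-E_0/c_0$. By (\ref{Kp}) and (\ref{Phi}), $\tau\le\tau_0$ implies $T^\ve(\tau,\sigma)\le0$. Therefore
\[
(T^\ve,X^\ve,V^\ve)=(\widetilde T^\ve,\widetilde X^\ve,\widetilde V^\ve)\qquad\text{on }\{\tau\le\tau_0\}.
\]
Choose a sequence $\ve\to0$ along which (\ref{lim}) holds for both solutions. By Lemma 5 the two limits solve (\ref{sys}), and by Lemma 6 they are equal. The last assertion of Lemma 5 now gives $u=\tilde u$, $\mu=\tilde\mu$ and $\nu=\tilde\nu$. \eop

{\bf Remark.} Condition (i) was used only to bound the total mass and to identify the measures at $t=0$. The proof therefore also gives uniqueness when $\mu(0),\nu(0)$ are prescribed finite measures with singular parts, as in \cite{HR}, and $E_0$ is their total mass.

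\end{document}
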